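\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pa}{\partial}
\newcommand{\xd}{\mathrm{d}}
\newcommand{\CT}{\operatorname{CT}}

\begin{document}
\title{\bf The Stable Cohomology of Jet Lie Algebras of the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L_m$, $m\ge1$, be the Lie algebra of polynomial vector fields on the line
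with a zero of order at least $m+1$ at the origin. The cohomology of the
nilpotent Lie algebra $L_m/L_n$ is computed, together with its weights, in any
fixed degree and for all large $n$. The Betti numbers are shown to stabilize,
with generating function $(1+u)/(1-u-u^2)^m$. The case $m=1$ proves the
statement, announced by Millionschikov, that the stable Betti numbers of the
Babenko--Taimanov nilmanifolds are the Fibonacci numbers. The main tool is an
explicit deformation of Goncharova's stable cycles by commuting differential
operators, associated with the multipliers of a vector field at its zeros.
\end{abstract}

\noindent{\bf MSC 2020}: 17B56, 17B66, 17B30, 57T15\medskip

\noindent{\bf Keywords}: Witt algebra, Lie algebra cohomology, nilmanifold,
stable cycle, Fibonacci numbers

\section{Introduction}

The vector fields $e_a=t^{a+1}\frac{\xd}{\xd t}$, $a\ge m$, span a Lie algebra
$L_m$ with the bracket $[e_a,e_c]=(c-a)e_{a+c}$. Its cohomology, one of the
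basic objects of Gelfand--Fuks theory \cite{Fu}, was found by Goncharova
\cite{Go}. For $m=1$ there are two classes in each positive degree, and their
weights are Euler's pentagonal numbers. Goncharova represented all homology
classes of $L_m$ by what she called {\it stable cycles}. Gelfand, Feigin and
Fuks \cite{GFF} recognized these as the skew-symmetric polynomials divisible by
the cube of the Vandermonde determinant, and Weinstein \cite{We} gave a detailed
treatment of the theory.

For $n>m\ge 1$, the quotient $L_m/L_n$ is the Lie algebra of a nilpotent group
of jets of diffeomorphisms of the line. The algebra $L_1/L_{n+1}$ defines a
compact $n$-dimensional nilmanifold $M_n$, which is symplectic for even $n$.
Babenko and Taimanov \cite{BT} used these manifolds to construct simply
connected symplectic manifolds that are not formal, and Buchstaber \cite{Bu1}
related them to the Landweber--Novikov algebra. By Nomizu's theorem \cite{No},
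the Betti numbers of $M_n$ are those of $L_1/L_{n+1}$.

These Betti numbers do not converge to those of $L_1$, because truncation
creates classes whose weights grow with $n$. The symplectic class is the first
example. Millionschikov \cite{Mi1} (see also \cite{Mi2}) computed the cohomology
in low degrees and announced that
\begin{equation}\label{fib}
b_q(M_n)=F_{q+2}\qquad\text{for}\quad n\gg q\,,
\end{equation}
where $F_1=F_2=1$, $F_3=2,\dots$ are the Fibonacci numbers. The formula is
quoted in \cite{FM}. To our knowledge, however, only a sketch of an argument has
appeared, and (\ref{fib}) has since been regarded as a conjecture; for the open
problems on the manifolds $M_n$ we refer to \cite{Bu2}. We know of no
corresponding statement for $m\ge2$.

Our purpose is to solve the problem for all $m$. We prove that
$\dim H^q(L_m/L_n)$ does not depend on $n$ for large $n$, and that
\begin{equation}\label{series}
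\sum_{q\ge0}u^q\lim_{n\to\infty}\dim H^q(L_m/L_n)=\frac{1+u}{(1-u-u^2)^m}\,.
\end{equation}
We also determine the weights of all classes. For $m=1$, formula (\ref{series})
is (\ref{fib}).

A standard spectral sequence leads from $L_m/L_n$ to the homology of $L_m$ with
coefficients in the symmetric powers $S^kL_n$. The closest earlier work here is
that of Feigin and Fuchs \cite{FF} on tensor products of $k$ modules of
densities with non-resonant parameters. The idea of comparing such homology with
that of $L_{m+k}$ goes back to them. Symmetric powers of the adjoint module of
the algebra of all polynomial vector fields were treated by Dotsenko \cite{Do},
and general finiteness theorems can be found in \cite{FKK}. We do not use the
results of these three papers. In our setting there are two difficulties.
\begin{itemize}
\item The chain complex of $L_{m+k}$ appears only in the limit $n\to\infty$, and
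semicontinuity gives just an upper bound. As soon as $m+k\ge4$, the homology of
$L_{m+k}$ has classes of equal weight in adjacent degrees, and one has to show
that they do not cancel for finite $n$.
\item The module $L_n$ is resonant for every $n$, since $[e_n,e_n]=0$. A
statement for generic parameters, proved one weight at a time, does not by
itself exclude further classes in high weights.
\end{itemize}
The first difficulty is the essential one. We overcome it by deforming all
stable cycles explicitly. The derivative of a vector field at one of its zeros,
its {\it multiplier}, is invariant under changes of coordinate. We use the
logarithms of the multipliers at $r$ zeros as coordinates, and apply the product
of the $r$ coordinate vector fields to a stable cycle. These vector fields have
poles on the diagonals, which the cube of the Vandermonde determinant absorbs.

Apart from standard homological algebra, the proof of (\ref{series}) relies only
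on the theorem on stable cycles. Let us point out that it gives no useful
estimate of the value of $n$ from which a given Betti number is stable.

\medskip
Section 2 fixes the notation and recalls the theorem on stable cycles. In
Section 3 we construct a free resolution of the symmetric powers and identify
its limit. The vector fields associated with the multipliers are studied in
Section 4. They are used in Section 5 to deform the stable cycles, which yields
the homology for a generic parameter, Theorem \ref{generic}. In Section 6 we
pass to integer parameters and obtain the main result, Theorem \ref{main}.

\section{Stable cycles and modules of vector fields}

Unless another field is specified, we work over $\Q$. The results extend to any
field of characteristic $0$ by extension of scalars.

The element $e_a$ has {\it weight} $a$, and a subscript $w$ denotes the
component of weight $w$. All chain complexes below are finite-dimensional in
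each weight. We write the Chevalley--Eilenberg boundary with trivial
coefficients as
\begin{equation}\label{CE}
x_1\wedge\dots\wedge x_r\ \longmapsto\ \sum_{i<l}(-1)^l\,
x_1\wedge\dots\wedge[x_i,x_l]\wedge\dots\wedge\widehat{x_l}\wedge\dots\wedge x_r\,,
\end{equation}
where the bracket replaces $x_i$. Identifying
$e_{a_1}\wedge\dots\wedge e_{a_r}$ with $\det(z_\alpha^{a_\beta})$, we view the
$r$-chains of $L_N$ as the skew-symmetric polynomials in $z_1,\dots,z_r$ which
are divisible by $(z_1\cdots z_r)^N$. Put
$\Delta=\prod_{\alpha<\beta}(z_\alpha-z_\beta)$.

\begin{definition}
A chain of $L_N$ is a {\it stable cycle} if it is divisible by $\Delta^3$. A
sequence of integers $(a_1,\dots,a_r)$ is a {\it main $N$-partition} if
$$a_1\ge N\,,\qquad a_{i+1}-a_i\ge3\,,\qquad a_r\le 2N+3(r-1)\,,$$
the last inequality being strict when $a_1=N$. We denote by $P_{N,r}(x)$ the sum
of $x^{a_1+\dots+a_r}$ over all main $N$-partitions of length $r$, with
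$P_{N,0}=1$.
\end{definition}

\begin{thm}[\cite{Go,GFF,We}]\label{gon}
Let $N\ge1$. Stable cycles are cycles, and their classes span $H_r(L_N)$.
Moreover, $\sum_w\dim H_r(L_N)_w\,x^w=P_{N,r}(x)$. In particular,
\begin{equation}\label{gonseries}
\sum_{r\ge0}\dim H_r(L_N)\,u^r=\frac{1+u}{(1-u)^N}\,.
\end{equation}
\end{thm}

The ideals $L_n\subset L_1$ belong to a one-parameter family of modules.

\begin{definition}
For a scalar $\mu$, let $T_\mu$ be the $L_1$-module with basis $f_0,f_1,\dots$
and action
\begin{equation}\label{T}
e_af_i=(\mu+i-a)f_{i+a}\,.
\end{equation}
The weight of $f_i$ is $i$.
\end{definition}

The map $f_i\mapsto e_{n+i}$ is an isomorphism $T_n\simeq L_n$ which raises
weights by $n$. The span of $f_1,f_2,\dots$ in $T_\mu$ is a submodule isomorphic
to $T_{\mu+1}$, and the quotient is the trivial module. Hence, for $k\ge1$,
there is an exact sequence of $L_1$-modules
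\begin{equation}\label{ses}
0\longrightarrow S^kT_{\mu+1}\longrightarrow S^kT_\mu
\xrightarrow{\ \pa/\pa f_0\ }S^{k-1}T_\mu\longrightarrow0\,.
\end{equation}
The first map raises weights by $k$ and the second preserves them.

\section{A resolution of the symmetric powers}

In Sections 3--5 we fix $m\ge1$ and $k\ge0$, take an indeterminate $s$, and put
$$N=m+k\,,\qquad \K=\Q(s)\,,\qquad h=s^N\,,\qquad \mu=1/h\,.$$
Thus $T_\mu$ is a module over $\K$ with a transcendental parameter. A sum over
$i<m$ runs through $1\le i\le m-1$, so it is empty for $m=1$.

\subsection{The Koszul complex}

Let $\Lambda=\K[p_1,p_2,\dots]$ be the ring of symmetric functions, where $p_i$
is the $i$th power sum and has weight $i$. The elementary symmetric functions
$\sigma_i$ are given by
$$E(z)=\exp\Big(-\sum_{i\ge1}\frac{p_i}{i}\,z^{-i}\Big)
=\sum_{i\ge0}(-1)^i\sigma_iz^{-i}\,.$$
The Lie algebra $L_1$ acts on $\Lambda$ by
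$$e_a=(\mu-a)p_a+D_a\,,\qquad D_a=\sum_{i\ge1}i\,p_{i+a}\frac{\pa}{\pa p_i}\,.$$
Writing $f_i$ as the $i$th power of a variable, we identify $S^kT_\mu$ with the
symmetric polynomials in $k$ variables. By (\ref{T}), this is an isomorphism of
$L_1$-modules $S^kT_\mu\simeq\Lambda/(\sigma_{k+1},\sigma_{k+2},\dots)$.

Let $\cP_r$ be the space of skew-symmetric polynomials in $z_1,\dots,z_r$, with
coefficients in $\Lambda$, which are divisible by $(z_1\cdots z_r)^{k+1}$. It is
the $r$th exterior power of the $\Lambda$-module $z^{k+1}\Lambda[z]$. Each
$z_\alpha$ has weight $1$. We write $\theta=z\,\pa/\pa z$ and
$\theta_\alpha=z_\alpha\,\pa/\pa z_\alpha$, and $\CT$ for the constant term. For
$A\in\cP_r$, put
\begin{align}
\pa A&=\CT_{z_r}\big(A\,E(z_r)\big)\in\cP_{r-1}\,,\label{bd}\\
e_aA&=(\mu-a)p_aA+D_aA+\sum_{\alpha=1}^r
\big(\theta_\alpha(z_\alpha^aA)+\kappa_a(z_\alpha)A\big)\,,\label{act}
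\end{align}
where $\kappa_a(z)=\sum_{i=1}^ap_iz^{a-i}$.

\begin{prop}\label{res}
Formulae (\ref{bd}) and (\ref{act}) make $\cP_\bullet$ a resolution of
$S^kT_\mu$ by graded $L_1$-modules.
\end{prop}

\begin{proof}
As $\pa z^i=(-1)^i\sigma_i$, the complex $\cP_\bullet$ is the Koszul complex of
the regular sequence $\sigma_{k+1},\sigma_{k+2},\dots$ in $\Lambda$. Further,
\begin{equation}\label{dE}
\theta E=\sum_{i\ge1}p_iz^{-i}E\,,\qquad D_aE=-\sum_{i\ge1}p_{i+a}z^{-i}E\,,
\end{equation}
so $(D_a+z^a\theta)E=\kappa_aE$. Therefore the injective map
$A\mapsto A\,E(z_1)\cdots E(z_r)$ transforms (\ref{act}) into
$(\mu-a)p_a+D_a+\sum_\alpha\theta_\alpha\circ z_\alpha^a$, which is a sum of
commuting representations of $L_1$. It transforms $\pa$ into $\CT_{z_r}$, which
kills the image of $\theta_r$ and commutes with the remaining terms.
\end{proof}

\subsection{The limit complex}

Let $R\subset\K$ be the ring of rational functions regular at $s=0$. We rescale
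the power sums by
$$p_i=s^i\pi_i\quad(i<m)\,,\qquad p_i=h\,\pi_i\quad(i\ge m)\,,$$
and put $\cA=R[\pi_1,\pi_2,\dots]\subset\Lambda$. Let $\cU$ be the free
$\cA$-module with basis $s^{\max(N-i,0)}z^i$, $i>k$, and let
$\cQ_r\subset\cP_r$ be its $r$th exterior power over $\cA$. Each weight
component of $\cQ_r$ is a free $R$-module of finite rank, and
$\K\otimes_R\cQ_r=\cP_r$. Finally, put
\begin{equation}\label{nabla}
\nabla=\theta+\sum_{i<m}p_iz^{-i}\,,
\end{equation}
and let $\nabla_\alpha$ be this operator in the variable $z_\alpha$.

\begin{prop}\label{limit}
The modules $\cQ_r$ are preserved by $L_m$ and by $\mu\pa$, and they are free
over $R\otimes U(L_m)$. The complex $C_\bullet=\cQ_\bullet/L_m\cQ_\bullet$ of
free $R$-modules, with differential $\mu\pa$, satisfies
$$H_r(\K\otimes_RC)\simeq H_r(L_m;S^kT_\mu)\,,\qquad
H_r(C/sC)\simeq\cG\otimes H_r(L_N)\,,$$
where $\cG$ is a graded quotient of $\Q[\pi_1,\dots,\pi_{m-1}]$ whose Hilbert
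series is the Gaussian binomial coefficient
$$\binom{m+k-1}{k}_x=\prod_{i<m}\frac{1-x^{k+i}}{1-x^i}\,.$$
The space $H_r(C/sC)$ is spanned by the classes of the elements
\begin{equation}\label{gens}
\nabla_1\cdots\nabla_r(\psi\varphi)\in\cQ_r\,,
\end{equation}
where $\psi\in\Q[\pi_1,\dots,\pi_{m-1}]$ and $\varphi$ is a stable $r$-cycle of
$L_N$.
\end{prop}

\begin{proof}
For $i<m$, the monomial $s^iz^{c-i}$ belongs to $\cU$ if $c\ge N$, and to $s\cU$
if $c>N$. Hence the elements
$$\xi_i=s^{N-i}z^i\quad(k<i<N)\,,\qquad
v_c=\nabla z^c=cz^c+\sum_{i<m}\pi_is^iz^{c-i}\quad(c\ge N)$$
form another $\cA$-basis of $\cU$, and $v_c\equiv cz^c$ for $c>N$. In this proof
all congruences are modulo $s\cU$ or $s\cA$.

Let $\varepsilon_i$ be the coefficient of $z^{-i}$ in
$\exp(-\sum_{l<m}\pi_lz^{-l}/l)$. Using (\ref{dE}) and $\CT\theta(z^cE)=0$, we
get
\begin{equation}\label{dlim}
\mu\pa\xi_i=s^{-i}(-1)^i\sigma_i\equiv\varepsilon_i\,,\qquad
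\mu\pa v_c=-\sum_{l\ge m}\pi_l\CT(z^{c-l}E)\equiv-\pi_c\,.
\end{equation}
In particular, $\mu\pa$ preserves $\cQ_\bullet$.

Let now $a\ge m$. Then $(\mu-a)p_a=(1-ah)\pi_a\equiv\pi_a$. We also have
$D_a\pi_i=i\pi_{i+a}$ for $i\ge m$, and $D_a\pi_i=is^{N-i}\pi_{i+a}\equiv0$ for
$i<m$. The operator $e_a-(\mu-a)p_a$ on $\cP_r$ is obtained by the Leibniz rule
from $D_a$ on $\Lambda$ and from $\delta_a=D_a+\theta\circ z^a+\kappa_a$ on
$z^{k+1}\Lambda[z]$. Both $z$ and $\theta$ preserve $\cU$, while $\kappa_a\cU$,
$z^a\xi_i$ and $D_av_c$ lie in $s\cU$. Therefore $\delta_a$ preserves $\cU$, and
\begin{equation}\label{elim}
\delta_a\xi_i\equiv0\,,\qquad
\delta_av_c\equiv c(a+c)z^{a+c}\equiv c\,v_{a+c}\,.
\end{equation}

Let $\cQ_r^0$ be the span, over $R[\pi_1,\dots,\pi_{m-1}]$, of the exterior
monomials of degree $r$ in the $\xi_i$ and $v_c$. We have shown that $e_a$ acts
on $\cQ_r/s\cQ_r$ as the multiplication by $\pi_a$, plus an operator preserving
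the polynomial degree in $\pi_m,\pi_{m+1},\dots$. By the
Poincar\'e--Birkhoff--Witt theorem, the map $U(L_m)\otimes_\Q\cQ_r^0\to\cQ_r$ is
bijective modulo $s$. Being, in each weight, a map of free $R$-modules of finite
rank, it is bijective. Thus $C_r\simeq\cQ_r^0$, and $\cP_\bullet$ is a free
resolution over $L_m$. This gives the first isomorphism.

If $\zeta\in\cQ^0_r$, the classes of $-\pi_a\zeta$ and $\delta_a\zeta$ in $C/sC$
coincide, where $\delta_a$ acts as the derivation (\ref{elim}). By (\ref{dlim}),
the differential of $v_{c_1}\wedge\dots\wedge v_{c_r}$ in $C/sC$ is therefore
$$\sum_{i<l}(-1)^{r-l}(c_i-c_l)\,v_{c_1}\wedge\dots\wedge v_{c_i+c_l}
\wedge\dots\wedge\widehat{v_{c_l}}\wedge\dots\wedge v_{c_r}\,.$$
Up to the sign $(-1)^{r+1}$, this is (\ref{CE}) with $e_c$ replaced by $v_c$. So
$C/sC$ is isomorphic to the tensor product of the chain complex of $L_N$ and the
Koszul complex of the $m-1$ elements $\varepsilon_{k+1},\dots,\varepsilon_{N-1}$
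of $\Q[\pi_1,\dots,\pi_{m-1}]$.

These elements form a regular sequence. Indeed,
$i\varepsilon_i=-\sum_{l<m}\pi_l\varepsilon_{i-l}$, so at a common complex zero
all $\varepsilon_i$ with $i>k$ vanish. The exponential of a nonconstant
polynomial is not a polynomial, hence the only common zero is the origin. The
quotient $\cG$ by this sequence has the stated Hilbert series. The second
isomorphism follows from the K\"unneth formula, and the last assertion from
Theorem \ref{gon}.
\end{proof}

\begin{remark}
Proposition \ref{limit} only bounds $H_r(L_m;S^kT_\mu)$ from above. For
instance, $H_4(L_4)$ and $H_5(L_4)$ both contain a class of weight $50$,
corresponding to $(8,11,14,17)$ and $(4,7,10,13,16)$. Euler characteristics
cannot show that such a pair survives for $s\ne0$.
\end{remark}

\section{Multipliers and commuting vector fields}

Fix $r\ge1$. Let $y_1,\dots,y_{m-1}$ be formal variables, with $y_i$ of weight
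$-i$, and put $y(t)=\sum_{i<m}y_it^i$. In this section, forms and vector fields
in the variables $(z,y)$ have coefficients in
$\K[z_1^{\pm1},\dots,z_r^{\pm1},\Delta^{-1}][[y]]$. Consider the closed
$1$-forms
\begin{align*}
\vartheta_\alpha&=\xd\log z_\alpha+h\sum_{\beta\ne\alpha}
\xd\log\Big(1-\frac{z_\alpha}{z_\beta}\Big)+h\,\xd\big(y(z_\alpha)\big)
&&(1\le\alpha\le r)\,,\\
\eta_i&=\xd y_i+\sum_{\beta}z_\beta^{-i}\,\xd\log z_\beta&&(i<m)\,.
\end{align*}
They come from the vector field $t^{\mu+1}f(t)\frac{\xd}{\xd t}$, where
$f=e^{y(t)}\prod_\beta(1-t/z_\beta)$. Namely, $\mu\vartheta_\alpha$ is the
logarithmic differential of its multiplier at $z_\alpha$, and $\eta_i$ is the
differential of the $i$th Taylor coefficient of $\log f$.

The common kernel of the $\eta_i$ has the basis
$$\nabla_\beta=\theta_\beta-\sum_{i<m}z_\beta^{-i}\frac{\pa}{\pa y_i}\,.$$
In Section 5 these vector fields will act as the operators (\ref{nabla}). Direct
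differentiation gives
$\vartheta_\alpha(\nabla_\beta)=(z_\alpha/z_\beta)^{m-1}\Gamma_{\alpha\beta}$,
where
\begin{equation}\label{Gamma}
\begin{aligned}
\Gamma_{\alpha\beta}&=\frac{h\,z_\alpha}{z_\beta-z_\alpha}\qquad(\alpha\ne\beta)\,,\\
\Gamma_{\alpha\alpha}&=1+h\Big(1-m+\sum_{\beta\ne\alpha}
\frac{z_\alpha}{z_\alpha-z_\beta}+\sum_{i<m}i\,y_iz_\alpha^i\Big)\,.
\end{aligned}
\end{equation}
With $J=\det\Gamma$, we thus have
$$\Theta:=\bigwedge_\alpha\vartheta_\alpha\wedge\bigwedge_{i<m}\eta_i
=J\,\bigwedge_\alpha\xd\log z_\alpha\wedge\bigwedge_{i<m}\xd y_i\,.$$

\begin{lem}\label{J}
The function $J$ is a polynomial in $z$ and $y$, symmetric in $z$, and
$J|_{y=0}\in1+h\Q[h]$. In particular, $J$ is invertible in $\K[z][[y]]$.
\end{lem}

\begin{proof}
By (\ref{Gamma}), $J$ is symmetric and can have poles only on the diagonals. Put
$\ell=z_\alpha-z_\beta$. The forms $\vartheta_\alpha-h\,\xd\ell/\ell$ and
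$\vartheta_\beta-h\,\xd\ell/\ell$ have no pole along $\ell=0$, and neither do
the $\eta_i$ and the other $\vartheta_\gamma$. Hence any exterior product of the
forms $\vartheta_\gamma$, $\eta_i$ can be written as
\begin{equation}\label{log}
\rho+\frac{\xd\ell}{\ell}\wedge\rho'\,,
\end{equation}
where $\rho$ and $\rho'$ have no pole along $\ell=0$. It follows that $\Delta J$
is a polynomial. It is skew-symmetric, so divisible by $\Delta$. Finally, $J$
has weight $0$, so $J|_{y=0}$ does not depend on $z$, and it lies in $1+h\Q[h]$
by (\ref{Gamma}).
\end{proof}

The forms $\vartheta_\alpha$, $\eta_i$ are therefore a coframe.

\begin{definition}
The {\it multiplier vector fields} $X_1,\dots,X_r$ are defined by the conditions
$\vartheta_\beta(X_\alpha)=\delta_{\alpha\beta}$ and $\eta_i(X_\alpha)=0$.
Explicitly,
\begin{equation}\label{X}
X_\alpha=\sum_\beta\Big(\frac{z_\beta}{z_\alpha}\Big)^{m-1}
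(\Gamma^{-1})_{\beta\alpha}\nabla_\beta\,.
\end{equation}
\end{definition}

Since the coframe consists of closed forms, the $X_\alpha$ commute with each
other and preserve $\Theta$. They have weight $0$, and a permutation of the
$z_\alpha$ permutes them accordingly.

\begin{lem}\label{poles}
Let $\alpha\ne\beta$ and $\ell=z_\alpha-z_\beta$.
\begin{itemize}
\item[(a)] The vector field $\ell X_\alpha$ and the function $X_\alpha(\ell)$
have no pole along $\ell=0$.
\item[(b)] If $\gamma\ne\alpha,\beta$, then $X_\gamma$ has no pole along
$\ell=0$.
\item[(c)] The coefficients of $z_\alpha^{m-1}X_\alpha$ in the frame
$\theta_\gamma$, $\pa/\pa y_i$ have no pole along any coordinate hyperplane
$z_\gamma=0$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{J}, a vector field $X$ has no pole along $\ell=0$ if and only if
$i_X\Theta$ has none. Up to sign, $i_{X_\gamma}\Theta$ is the product defining
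$\Theta$ with $\vartheta_\gamma$ omitted, so it has the form (\ref{log}).
Together with $X(\ell)\Theta=\xd\ell\wedge i_X\Theta$, this gives (a).

The form $\vartheta_\beta-\vartheta_\alpha$ has no pole along $\ell=0$, and it
changes sign when $z_\alpha$ and $z_\beta$ are exchanged. Its pull-back to
$\ell=0$ is thus zero, i.e., $\xd\ell\wedge(\vartheta_\beta-\vartheta_\alpha)$
vanishes along $\ell=0$. Hence
$\vartheta_\alpha\wedge\vartheta_\beta
=\vartheta_\alpha\wedge(\vartheta_\beta-\vartheta_\alpha)$ has no pole there,
and (b) follows. Statement (c) is read off from (\ref{Gamma}), (\ref{X}) and
Lemma \ref{J}.
\end{proof}

\section{Deformed stable cycles}

We let $y_i$ act on $\K(z)[p_1,\dots,p_{m-1}]$ as $\pa/\pa p_i$, and
$\pa/\pa y_i$ as the multiplication by $-p_i$. This respects the commutation
relations. As the $y_i$ are locally nilpotent, all functions and vector fields
of Section 4 act on this space, and $\nabla_\alpha$ acts as in (\ref{nabla}).
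For a vector field $Y=\sum Y_\alpha\theta_\alpha+\sum Y^i\pa/\pa y_i$, we write
$$Y^\dagger B=\sum_\alpha\theta_\alpha(Y_\alpha B)-\sum_{i<m}p_i(Y^iB)\,.$$
Then $(\chi Y)^\dagger B=Y^\dagger(\chi B)$ for any function $\chi$. Moreover,
$Y^\dagger-Y$ is the divergence of $Y$ with respect to the volume form
$\Theta/J$. Since $X_\alpha$ preserves $\Theta$, the divergence of $JX_\alpha$
is zero, so
\begin{equation}\label{div}
JX_\alpha B=X_\alpha^\dagger(JB)\,.
\end{equation}

\begin{definition}
Let $\Phi=\psi\varphi$, with $\psi$ and $\varphi$ as in (\ref{gens}). The {\it
deformed stable cycle} associated with $\Phi$ is
$$A_\Phi=J\,X_1X_2\cdots X_r\Phi\,.$$
For $r=0$ we put $A_\Phi=\Phi$.
\end{definition}

\begin{lem}\label{integral}
We have $A_\Phi\in\cQ_r$ and $A_\Phi-\nabla_1\cdots\nabla_r\Phi\in s\cQ_r$.
\end{lem}

\begin{proof}
We first show that $A_\Phi\in\cP_r$. It is skew-symmetric, because the
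$X_\alpha$ commute. By Lemma \ref{poles}(a), each of $X_\alpha$, $X_\beta$
lowers the order of vanishing along $z_\alpha=z_\beta$ by at most one. As $\Phi$
is divisible by $\Delta^3$, the element $X_\alpha X_\beta\Phi$ has no pole
there, and by (b) the remaining factors do not create one. By (c), $X_\alpha$
lowers the order along $z_\alpha=0$ by at most $m-1$, and does not lower the
order along the other coordinate hyperplanes. Since $N-(m-1)=k+1$, we get
$A_\Phi\in\cP_r$.

To control the powers of $s$, consider, for each $I\subset\{1,\dots,r\}$, the
substitution $s\mapsto\tau s$, $z_\alpha\mapsto\tau z_\alpha$ $(\alpha\in I)$.
Let $\cO\subset\Q(s,z)$ be the ring of functions which have no pole at $\tau=0$
after any of these substitutions. It is preserved by the $\theta_\alpha$, and it
contains $R$, $z_\alpha$, $s/z_\alpha$ and $z_\alpha/(z_\alpha-z_\beta)$. Put
$$\cM=(z_1\cdots z_r)^N\,\cO[\pi_1,\dots,\pi_{m-1}]\,.$$
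If a polynomial in $z$ belongs to $\cM$, then its coefficient of
$z_1^{i_1}\cdots z_r^{i_r}$ has order at least $\sum_{\alpha\in I}(N-i_\alpha)$
at $s=0$, for every $I$. This order is thus at least
$\sum_\alpha\max(N-i_\alpha,0)$, so that $\cM\cap\cP_r\subset\cQ_r$.

The space $\cM$ contains $\Phi$ and is preserved by
$\nabla_\alpha=\theta_\alpha+\sum_{i<m}(s/z_\alpha)^i\pi_i$. It is a module over
$\cO[[y']]$, where $y_i'=s^iy_i$ acts as $\pa/\pa\pi_i$. By (\ref{Gamma}), the
matrix $\Gamma$ has entries in $\cO[[y']]$, it is the identity modulo $s$, and
its off-diagonal entries are divisible by $h$. Its determinant is invertible in
this ring by Lemma \ref{J}, so $\Gamma^{-1}$ has the same three properties. As
$$h\,(z_\beta/z_\alpha)^{m-1}=s^{k+1}z_\beta^{m-1}(s/z_\alpha)^{m-1}\in s\cO\,,$$
formula (\ref{X}) shows that $X_\alpha-\nabla_\alpha$ maps $\cM$ into $s\cM$.
The same holds for $J-1$. Hence
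$s^{-1}(A_\Phi-\nabla_1\cdots\nabla_r\Phi)\in\cM\cap\cP_r\subset\cQ_r$.
\end{proof}

The next lemma expresses the fact that a motion of the zeros which fixes the
first $r-1$ multipliers is induced, away from the last zero, by a change of
coordinate.

\begin{lem}\label{cycle}
For $r\ge1$ we have $\pa A_\Phi\in L_m\cP_{r-1}$.
\end{lem}

\begin{proof}
Throughout the proof, rational functions are expanded in powers of $1/z_r$, and
$\theta_t=t\,\pa/\pa t$.

\smallskip
{\it Step 1: the change of coordinate.} Consider formal power series $g$ in
$1/z_r$ and $y$, of total weight $0$, whose coefficients are polynomials over
$\K$ in $t,z_1,\dots,z_{r-1}$, divisible by $t^m$ and symmetric in
$z_1,\dots,z_{r-1}$. Here $t$ has weight $1$. Write
$g=g(t)=\sum_{a\ge m}g_at^a$ and put
\begin{equation}\label{omega}
\omega(t)=\mu g-\theta_tg+g\,\theta_ty
+\sum_{\beta<r}t\,\frac{g(t)-g(z_\beta)}{t-z_\beta}+(1-g)\frac{t}{z_r-t}\,.
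\end{equation}
We can choose $g$ so that $\omega$ contains no power $t^i$ with $i\ge m$.
Indeed, determine the coefficients of $g$ by induction on the degree of the
monomials in $1/z_r$ and $y$. The terms $g\,\theta_ty$ and $gt/(z_r-t)$ involve
only coefficients already found. So, at each step, we have to invert an operator
$\mu+S$ on a finite-dimensional space of homogeneous polynomials, where the
matrix of $S$ has entries in $\Q$. This is possible, since $\mu$ is
transcendental. As $\omega$ is divisible by $t$, we now have
$\omega=\sum_{i<m}\omega_it^i$. Define
$$W=\sum_{\beta=1}^rW_\beta\,\theta_\beta-\sum_{i<m}\omega_i\frac{\pa}{\pa y_i}\,,
\qquad W_\beta=g(z_\beta)\quad(\beta<r)\,,\qquad W_r=1\,.$$

\smallskip
{\it Step 2: $W$ is proportional to $X_r$.} Expanding (\ref{omega}) in powers of
$t$, modulo $t^m$, we get $\omega_i=\sum_{\beta=1}^rW_\beta z_\beta^{-i}$. This
means that $\eta_i(W)=0$. Next, put $t=z_\alpha$ in (\ref{omega}), where
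$\alpha<r$. The summand with $\beta=\alpha$ becomes $(\theta_tg)(z_\alpha)$ and
cancels the term $-\theta_tg$. What remains is
$$\mu W_\alpha+\sum_{\beta\ne\alpha}z_\alpha\frac{W_\alpha-W_\beta}{z_\alpha-z_\beta}
+W_\alpha\,(\theta_ty)(z_\alpha)-\sum_{i<m}\omega_iz_\alpha^i=0\,,$$
and the left-hand side is $\mu\,\vartheta_\alpha(W)$. Thus
$W=\vartheta_r(W)X_r$. Comparing the coefficients of $\theta_r$, we obtain
$X_r=\chi W$, where $\chi=(\Gamma^{-1})_{rr}$ is the coefficient of $\theta_r$
in $X_r$. By (\ref{div}) and the commutativity of the $X_\alpha$,
\begin{equation}\label{AW}
A_\Phi=W^\dagger B\,,\qquad B=\chi J\,X_1\cdots X_{r-1}\Phi\,.
\end{equation}

The element $B$ is skew-symmetric in $z_1,\dots,z_{r-1}$. By Lemma
\ref{poles}(b) and the first paragraph of the proof of Lemma \ref{integral}, it
has no pole along $z_\alpha=z_\beta$ for $\alpha,\beta<r$. It also vanishes to
order at least $k+1$ along each coordinate hyperplane. Hence the coefficients of
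its expansion in $1/z_r$ belong to $\cP_{r-1}$, and so do those of each $g_aB$.
Only finitely many monomials in $y$ act nontrivially on $B$, and $g_a$ has
weight $-a$. Therefore $g_aB$ tends to zero in the $(1/z_r)$-adic topology as
$a\to\infty$.

\smallskip
{\it Step 3: the boundary.} Let $e_a$ act coefficientwise on Laurent series in
$1/z_r$ with coefficients in $\cP_{r-1}$, and put $E=E(z_r)$. If such a series
$B'$ involves only the power sums $p_1,\dots,p_{m-1}$, then (\ref{act}) and
(\ref{dE}) give
\begin{multline*}
E^{-1}e_a(B'E)=\sum_{\beta<r}\theta_\beta(z_\beta^aB')\\
+\Big((\mu-a)p_a+\sum_{i<m}i\,p_{i+a}y_i+\sum_{\beta<r}\kappa_a(z_\beta)
-\sum_{i\ge1}p_{i+a}z_r^{-i}\Big)B'\,.
\end{multline*}
The operator in parentheses is obtained from
$$\mu t^a-\theta_tt^a+t^a\theta_ty+\sum_{\beta<r}t\,\frac{t^a-z_\beta^a}{t-z_\beta}
-t^a\frac{t}{z_r-t}$$
by replacing each power $t^i$ with $p_i$, written on the left. In the same way,
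$E^{-1}\theta_rE$ is obtained from $t/(z_r-t)$. We take $B'=g_aB$, sum over $a$,
and compare with (\ref{omega}). The result is
\begin{align*}
\theta_r(BE)+\sum_{a\ge m}e_a\big((g_aB)E\big)
&=\Big(\sum_{\beta=1}^r\theta_\beta(W_\beta B)+\sum_{i<m}p_i(\omega_iB)\Big)E\\
&=(W^\dagger B)\,E\,.
\end{align*}
Taking constant terms in $z_r$ and using (\ref{AW}), we get
$$\pa A_\Phi=\sum_{a\ge m}e_a\CT_{z_r}\big((g_aB)E\big)\,.$$
The sum is finite, and all the constant terms belong to $\cP_{r-1}$.
\end{proof}

\begin{remark}
The cancellation in Step 2 is specific to vector fields. For densities of weight
$\lambda$, the coefficient $-a$ in (\ref{T}) becomes $\lambda a$, and the term
$(\lambda+1)\theta_tg$ is left over.
\end{remark}

\begin{thm}\label{generic}
Let $m\ge1$ and $k,j\ge0$, and let $\mu$ be transcendental over $\Q$. Then
\begin{equation}\label{gen}
\sum_w\dim H_j(L_m;S^kT_\mu)_w\,x^w=\binom{m+k-1}{k}_xP_{m+k,j}(x)\,.
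\end{equation}
\end{thm}

\begin{proof}
Dimensions do not change under field extensions, so we may work over $\K$ with
$\mu=s^{-N}$. By Lemma \ref{integral}, $A_\Phi$ defines an element of $C$. By
Lemma \ref{cycle}, it is a cycle in $\K\otimes_RC$, hence in the torsion-free
complex $C$. Its reduction modulo $s$ is (\ref{gens}). In view of Proposition
\ref{limit}, the map $H(C)\to H(C/sC)$ is thus surjective in all degrees. The
long exact sequence of $0\to C\xrightarrow{s}C\to C/sC\to0$ now shows that $s$
acts injectively on $H(C)$, and that $H(C)/sH(C)\simeq H(C/sC)$. So each
$H_j(C)_w$ is a free $R$-module of rank $\dim H_j(C/sC)_w$. It remains to apply
Proposition \ref{limit} and Theorem \ref{gon}.
\end{proof}

\section{Cohomology of jet Lie algebras}

We first pass from a transcendental parameter to large integers, in all weights
at once.

\begin{prop}\label{uniform}
Fix $m\ge1$. For all $j,k\ge0$ there is $n(j,k)$ such that (\ref{gen}) holds for
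every integer $\mu=n\ge n(j,k)$.
\end{prop}

\begin{proof}
In a fixed weight $w$, the chain complex of $L_m$ with coefficients in
$S^kT_\mu$ is finite-dimensional, and the matrices of its differentials are
polynomial in $\mu$. Their ranks take the generic values for all but finitely
many $\mu$. So, for each $w$, the coefficients of $x^w$ in (\ref{gen}) agree for
all large integers $\mu=n$.

We proceed by induction on $k$. For $k=0$ nothing depends on $\mu$. Let $k\ge1$,
and let $w_0$ bound the degrees of the polynomials on the right of (\ref{gen})
for $(j,k)$ and for $(j,k-1)$. Choose $n(j,k)\ge n(j,k-1)$ so that, for
$n\ge n(j,k)$, formula (\ref{gen}) holds in all weights $w\le w_0+k$. It
suffices to show that
$$H_j(L_m;S^kT_n)_w=0\qquad\text{for all}\quad w>w_0\,,\ n\ge n(j,k)\,.$$
We use induction on $w$, for all such $n$ simultaneously. For $w\le w_0+k$ the
claim holds by the choice of $n(j,k)$. For $w>w_0+k$, the sequence (\ref{ses})
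gives an exact sequence
$$H_j(L_m;S^kT_{n+1})_{w-k}\longrightarrow H_j(L_m;S^kT_n)_w
\longrightarrow H_j(L_m;S^{k-1}T_n)_w\,.$$
The first term vanishes by the induction on $w$, and the last one by the
induction on $k$.
\end{proof}

We can now prove the main result. A cohomology class has weight $w$ if it
belongs to the dual of the weight $w$ component of homology.

\begin{thm}\label{main}
For all $m\ge1$ and $q\ge0$ there is $n_0$ such that, for every $n\ge n_0$,
\begin{equation}\label{weights}
\sum_w\dim H^q(L_m/L_n)_w\,x^w
=\sum_{2k+j=q}x^{kn}\binom{m+k-1}{k}_xP_{m+k,j}(x)\,.
\end{equation}
In particular, $\dim H^q(L_m/L_n)$ is the coefficient of $u^q$ in
$(1+u)/(1-u-u^2)^m$.
\end{thm}

\begin{proof}
The inclusion of the ideal $L_n$ in $L_m$ defines a differential graded Lie
algebra, with $L_n$ in degree $1$ and $L_m$ in degree $0$. Its
Chevalley--Eilenberg chain complex is
$$\bigoplus_{j,k\ge0}{\textstyle\bigwedge^j}L_m\otimes S^kL_n\,,$$
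where the summand $(j,k)$ has degree $2k+j$. The differential is the sum of two
terms. One is the boundary operator of $L_m$ with coefficients in $S^kL_n$. The
other is the Koszul differential, which moves a factor from the symmetric to the
exterior power.

The projection onto $\bigwedge(L_m/L_n)$ is a quasi-isomorphism. Indeed, after
filtering by $j+k$, only the Koszul differential remains, and its homology is
$\bigwedge(L_m/L_n)$. Filtering by $k$ instead, we get a spectral sequence
$$H_j(L_m;S^kL_n)\ \Longrightarrow\ H_{2k+j}(L_m/L_n)\,,$$
whose differentials preserve the weight and strictly decrease $k$. Both
filtrations are finite in each weight.

There are finitely many pairs $(j,k)$ with $2k+j\le q+1$. By Proposition
\ref{uniform}, if $n$ is large, then for each of them the weight series of
$H_j(L_m;S^kL_n)$ is $x^{kn}$ times the polynomial (\ref{gen}). We can also
assume that $n$ exceeds the degrees of all these polynomials. Then terms with
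different $k$ have no weight in common, so all differentials entering or leaving
total degree $q$ vanish. This proves (\ref{weights}).

Finally, put $x=1$. By (\ref{gonseries}), the generating function of the stable
dimensions is
\begin{align*}
\sum_{k\ge0}\binom{m+k-1}{k}u^{2k}\frac{1+u}{(1-u)^{m+k}}
&=\frac{1+u}{(1-u)^m}\Big(1-\frac{u^2}{1-u}\Big)^{-m}\\
&=\frac{1+u}{(1-u-u^2)^m}\,.\qedhere
\end{align*}
\end{proof}

Since $(1+u)/(1-u-u^2)=\sum_qF_{q+2}u^q$, Nomizu's isomorphism
$H^q(M_n;\mathbb{R})\simeq\mathbb{R}\otimes H^q(L_1/L_{n+1})$ yields
Millionschikov's formula.

\begin{cor}
For every $q\ge0$ and all sufficiently large $n$, the $q$th Betti number of the
nilmanifold $M_n$ is the Fibonacci number $F_{q+2}$.
\end{cor}

\begin{example}
For large $n$, the weights of $H^2(L_1/L_n)$ are $5,7,n$, in agreement with
\cite{Mi2}. Those of $H^3(L_1/L_n)$ are $12,15,n+2,n+3,n+4$, and those of
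$H^4(L_1/L_n)$ are
$$22\,,\ 26\,,\quad n+7\,,\ n+8\,,\ n+9\,,\ n+10\,,\ n+11\,,\quad 2n\,.$$
Each of them occurs once. The stable Betti numbers of $L_2/L_n$ are
$1,3,7,15,30,58,\dots$
\end{example}

\end{document}
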